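\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\title[Crepant stacky resolutions via invariant forms]{Crepant stacky resolutions of log-terminal singularities via invariant volume forms}
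\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Satriano and Usatine that log-terminal varieties have crepant resolutions by smooth Artin stacks. We present their stack by explicit equations and obtain crepancy by differentiating those equations. No motivic integration is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A crepant resolution replaces a singular variety by a smooth one without changing the canonical divisor. Such a resolution computes Batyrev's stringy Hodge numbers \cite{Batyrev}, but among schemes it often fails to exist. For quotient singularities the remedy is Vistoli's smooth Deligne--Mumford stack \cite{Vistoli}, whose orbifold Hodge numbers Yasuda \cite{Yasuda} identified with the stringy ones.

Satriano and Usatine \cite{SU} showed that Artin stacks provide a remedy for all log-terminal singularities, and they later proved the converse \cite[Theorem 1.4]{SUconverse}. These resolutions have since been applied to stringy Hodge numbers \cite{SUconverse,HSU} and, in a recent preprint of Landi \cite{Landi}, to the semicontinuity of minimal log discrepancies. Our purpose is to give a direct proof of the existence theorem. The terminology is recalled in Subsection \ref{subsec:results}.

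\begin{theorem}[{\cite[Theorem 1.1]{SU}}]\label{thm:main}
Over an algebraically closed field $k$ of characteristic $0$, every irreducible log-terminal variety $Y$ has a crepant resolution $\pi\colon\cX\to Y$ such that $\cX$ is a smooth Artin stack of finite type over $k$ with affine diagonal, and $\pi$ is an isomorphism over $Y^{\sm}$.
\end{theorem}

The only earlier proof we know of is the original one. It modifies a log resolution of $Y$ using root stacks and the stacks $[\Mat_r/\GL_r]$, where $\Mat_r$ is the space of $r\times r$ matrices. Nearly all of its weight lies in finding the resulting relative canonical divisor. That step uses motivic integration on Artin stacks \cite{SUtoric}, the change of variables formula of \cite{SUmcvf}, a comparison of height functions with canonical divisors through Fitting ideals \cite[\S\S2--4]{SU}, and a count of jets \cite[Lemma 8.3]{SU}. The answer is then carried through root stacks, products, and base change.

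We keep the stack of \cite{SU}, along with the use of Hironaka's theorem, and replace the rest of the argument by two observations.
\begin{enumerate}
\item The stack is a quotient $[W/G]$, where $W$ arises from the log resolution by substituting $x=u\det(A)^m$ for the local equation $x$ of each exceptional divisor. Here $u$ is an invertible variable and $A$ is an $r\times r$ matrix of variables.
\item On $W$, a volume form from the base is represented by its product with the invariant volume form of $G$. So the discrepancy can be read off from
\[
\diff x\wedge\frac{\diff A}{\det(A)^r}=\det(A)^{m-r}\,\diff u\wedge\diff A.
\]
\end{enumerate}
Apart from resolution of singularities and the definitions, the proof needs only the linear reductivity of $\GL_r$ and the cotangent triangle of a smooth cover. It uses no result of \cite{SU,SUtoric,SUmcvf}. The change of variables formula \cite[Theorem 1.10]{SU} is of independent interest, and we do not reprove it.

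The tools themselves are classical. The form $\diff A/\det(A)^r$ is the Haar form of $\GL_r$, and comparing volume forms on a quotient and on its cover along the group directions is a standard device; see, e.g., \cite{Weil,Knop}. The case $r=1$ of the substitution is the root construction of \cite{Cadman,AGV}.

\subsection{Statement of further results}\label{subsec:results}

We use the definitions of \cite[\S1.1]{SU}. Let $\cX$ be a smooth irreducible Artin stack of finite type over $k$. Its canonical sheaf $\omega_\cX$ is the determinant of its cotangent complex $L_\cX$ \cite{Olsson}. Let $Y$ be a normal variety with $mK_Y$ Cartier for some $m>0$, and put $\omega_{Y,m}=\cO_Y(mK_Y)$.

\begin{definition}\label{def:K}
A morphism $\pi\colon\cX\to Y$ is \emph{strongly birational} if it is an isomorphism over a dense open subset of $Y$. Over that subset the line bundle $\omega_\cX^{\otimes m}\otimes\pi^*\omega_{Y,m}^\vee$ is canonically trivial, so it has a canonical rational section. The Cartier divisor of this section is denoted $mK_{\cX/Y}$.
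\end{definition}

\begin{definition}\label{def:crepant}
A strongly birational morphism $\pi\colon\cX\to Y$ is a \emph{crepant resolution} if $mK_{\cX/Y}=0$ and $\pi$ is a good moduli space map followed by a proper map. Following \cite[Definition 4.1]{Alper}, a quasi-compact morphism $\phi\colon\cX\to Z$ is a \emph{good moduli space map} if $\phi_*$ is exact on quasi-coherent sheaves and $\cO_Z\to\phi_*\cO_\cX$ is an isomorphism.
\end{definition}

Our construction depends on the following data.

\begin{notation}\label{notation}
Let $Z$ be a smooth variety of dimension $d$, let $D=D_1+\dots+D_n$ be a simple normal crossing divisor with irreducible components $D_i$, and let $U=Z\setminus D$. Fix positive integers $m,r_1,\dots,r_n$ and set
\[
G=\prod_{i=1}^n\GL_{r_i}\ \subset\ M=\prod_{i=1}^n\Mat_{r_i}.
\]
We write $A=(A_1,\dots,A_n)$ for a point of $M$, $\delta_i$ for the function $\det(A_i)$, and $\diff A$ for the wedge product of the differentials of all matrix entries, in a fixed order.
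\end{notation}

Theorem \ref{thm:main} follows by applying the next result to a log resolution. It is an explicit form of \cite[Theorem 8.6]{SU}.

\begin{theorem}\label{thm:snc}
In the setting of Notation \ref{notation}, there is a smooth $G$-variety $W$ with an invariant morphism to $Z$ such that $\cX=[W/G]$ and the induced map $\phi\colon\cX\to Z$ have the following properties.
\begin{enumerate}[(a)]
\item The stack $\cX$ is smooth, irreducible, and of finite type, with affine diagonal. The map $\phi$ is a good moduli space map and an isomorphism over $U$.
\item We have $mK_{\cX/Z}=\sum_{i=1}^n(m-r_i)\,\phi^*D_i$.
\end{enumerate}
\end{theorem}

\subsection{Conventions}
We work over an algebraically closed field $k$ of characteristic $0$. Varieties are integral, separated, and of finite type. Functions on a scheme are called \emph{\'etale coordinates} if they define an \'etale map to affine space.

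\section{Presenting the stack by equations}\label{sec:equations}

Notation \ref{notation} is in force in this section and the next. Let $s_i$ be the canonical section of $L_i=\cO_Z(D_i)$, and let $P\to Z$ be the $\bG_m^n$-torsor of tuples $(z,u_1,\dots,u_n)$ with $u_i$ a non-zero vector in the fiber of $L_i$ at $z$. Define the closed subscheme
\begin{equation}\label{eqn:W}
W=\bigl\{(z,u,A)\in P\times M \ \big|\ s_i(z)=\det(A_i)^m\,u_i\ \text{ for all } i\bigr\}.
\end{equation}
The group $G$ acts on $W$ by
\[
g\cdot\bigl(z,(u_i),(A_i)\bigr)=\bigl(z,(\det(g_i)^{-m}u_i),(g_iA_i)\bigr).
\]
The projection $q\colon W\to Z$ is affine, of finite type, and invariant. It factors as
\[
W\xrightarrow{\ \rho\ }\cX:=[W/G]\xrightarrow{\ \phi\ }Z.
\]
By \eqref{eqn:W}, a point of $W$ lies over $U$ exactly when every $A_i$ is invertible, and there the equations can be solved uniquely for the $u_i$. Thus $(z,u,A)\mapsto(z,A)$ is an isomorphism
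\begin{equation}\label{eqn:open}
q^{-1}(U)\simeq U\times G,
\end{equation}
under which $G$ acts by left translation on the second factor.

To describe $W$ over the rest of $Z$, fix a closed point of $Z$ and renumber so that $D_1,\dots,D_e$ are the components through it. As $D$ has simple normal crossings, the point has an open neighborhood $V$ which misses the other components and has \'etale coordinates $x_1,\dots,x_d$ with $D_i|_V=\Div(x_i)$ for $i\leq e$. Trivialize the $L_i$ on $V$ so that $s_i=x_i$ for $i\leq e$ and $s_i=1$ for $i>e$. The $u_i$ become invertible functions, and $q^{-1}(V)\subset V\times\bG_m^n\times M$ is defined by
\begin{equation}\label{eqn:local}
x_i=u_i\delta_i^m\quad(i\leq e),\qquad\qquad 1=u_i\delta_i^m\quad(i>e).
\end{equation}

\begin{lemma}\label{l:coordinates}
The functions $u_1,\dots,u_e,x_{e+1},\dots,x_d$, together with the entries of $A_1,\dots,A_n$, are \'etale coordinates on $q^{-1}(V)$. Moreover, $W$ is a smooth variety.
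\end{lemma}
\begin{proof}
Let $B\subset\bG_m^e\times\bA^{d-e}\times M$ be the open set where $\delta_i\neq0$ for all $i>e$. The second group of equations in \eqref{eqn:local} inverts these $\delta_i$ and eliminates the corresponding $u_i$. The first group then says that $q^{-1}(V)=V\times_{\bA^d}B$, where $B\to\bA^d$ is given by
\[
(u_1\delta_1^m,\dots,u_e\delta_e^m,x_{e+1},\dots,x_d).
\]
So $q^{-1}(V)\to B$ is a base change of the \'etale map $V\to\bA^d$. This proves the first claim and shows that $W$ is smooth.

Since \'etale maps are open, the preimage $q^{-1}(U\cap V)$ of the dense subset $\{\delta_1\cdots\delta_n\neq0\}$ of $B$ is dense in $q^{-1}(V)$. Hence $q^{-1}(U)\simeq U\times G$ is dense in $W$, and $W$ is irreducible. It is separated because it is affine over $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:snc}(a)]
Lemma \ref{l:coordinates} shows that $\cX$ is smooth, irreducible, and of finite type, and \eqref{eqn:open} shows that $\phi$ is an isomorphism over $U$. The diagonal of $\cX$ pulls back under $\rho\times\rho$ to the map $G\times W\to W\times W$, $(g,w)\mapsto(w,gw)$. This map is affine, because the first projection $W\times W\to W$ is separated and the composite $G\times W\to W$ is affine.

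For quasi-coherent $\cF$ we have $\phi_*\cF=(q_*\rho^*\cF)^G$. This is exact in $\cF$, as $q$ is affine and $G$ is linearly reductive. It remains to show that the inclusion $\cO_Z\subset(q_*\cO_W)^G$ is an equality.

First, $q$ is surjective. Indeed, over a geometric point $z$, choose any $u$ and take $A_i=\diag(t_i,1,\dots,1)$ with $t_i^mu_i=s_i(z)$. We conclude by the usual normality argument. Let $Z'\subset Z$ be a non-empty open set and let $h$ be an invariant regular function on $q^{-1}(Z')$. By \eqref{eqn:open}, $h=q^*f$ for some $f\in k(Z)$. If $f$ had a pole at a codimension one point $\xi\in Z'$, then $1/f$ would lie in the maximal ideal of $\cO_{Z,\xi}$. Choosing $w\in W$ over $\xi$, we would find $1/h$ in the maximal ideal of $\cO_{W,w}$, contradicting $h\in\cO_{W,w}$. Since $Z$ is normal, $f$ is regular on $Z'$.
\end{proof}

\section{Computing $K_{\cX/Z}$ using an invariant form}\label{sec:form}

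Right multiplication by $g\in\GL_r$ acts on each of the $r$ rows of a matrix with determinant $\det(g)$, so it acts on $\Mat_r$ with determinant $\det(g)^r$. Therefore
\[
\gamma=\frac{\diff A}{\delta_1^{r_1}\cdots\delta_n^{r_n}}
\]
is a right-invariant volume form on $G$. We also view $\gamma$ as a rational form on $W$.

\begin{lemma}\label{l:omega}
There is an isomorphism of line bundles $\rho^*\omega_\cX\simeq\omega_W$ on $W$ which sends $\rho^*\tau$ to $q^*\tau\wedge\gamma$ for every local section $\tau$ of $\omega_\cX|_U=\omega_U$.
\end{lemma}
\begin{proof}
Let $\fg$ be the Lie algebra of $G$. Since $\rho$ is a $G$-torsor, its cotangent triangle is
\[
\rho^*L_\cX\to\Omega^1_W\to\Omega^1_{W/\cX}=\fg^\vee\otimes_k\cO_W,
\]
with the second map dual to the infinitesimal action. Taking determinants gives $\rho^*\omega_\cX\otimes_k\det(\fg^\vee)\simeq\omega_W$. The value $\gamma(1)$ of $\gamma$ at the identity is a basis of $\det(\fg^\vee)$, and this choice of basis defines our isomorphism.

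On $q^{-1}(U)=U\times G$, the triangle is the short exact sequence
\[
0\to q^*\Omega^1_U\to\Omega^1_{U\times G}\to\Omega^1_{U\times G/U}\to0.
\]
Here $G$ acts by left translation, so $\fg$ acts by right-invariant vector fields. The constant section $\gamma(1)$ of $\det(\Omega^1_{U\times G/U})$ is thus the right-invariant form $\gamma$, and the determinant of the sequence sends $\rho^*\tau\otimes\gamma(1)$ to $q^*\tau\wedge\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:snc}(b)]
Take $V$ as in \eqref{eqn:local}. The form $\tau=\diff x_1\wedge\dots\wedge\diff x_d$ generates $\omega_Z$ on $V$. So by Definition \ref{def:K} and Lemma \ref{l:omega}, the restriction of $\rho^*K_{\cX/Z}$ to $q^{-1}(V)$ is the divisor of $q^*\tau\wedge\gamma$.

For $i\leq e$, differentiating \eqref{eqn:local} gives $\diff x_i=\delta_i^m\,\diff u_i+u_i\,\diff(\delta_i^m)$. We have $\diff(\delta_i^m)\wedge\diff A=0$, because $\diff A$ has top degree on $M$. Hence
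\[
q^*\tau\wedge\gamma=\frac{\delta_1^m\cdots\delta_e^m}{\delta_1^{r_1}\cdots\delta_n^{r_n}}\;
\diff u_1\wedge\dots\wedge\diff u_e\wedge\diff x_{e+1}\wedge\dots\wedge\diff x_d\wedge\diff A.
\]
On $q^{-1}(V)$, the wedge product on the right generates $\omega_W$ by Lemma \ref{l:coordinates}, and $\delta_i$ is a unit for $i>e$. Since such sets $V$ cover $Z$, we obtain
\begin{equation}\label{eqn:K}
\rho^*K_{\cX/Z}=\sum_{i=1}^n(m-r_i)\Div(\delta_i).
\end{equation}
Finally, $q^*D_i=m\Div(\delta_i)$ by \eqref{eqn:W}. Multiplying \eqref{eqn:K} by $m$ gives the required equality of Cartier divisors on the smooth cover $W$, and hence on $\cX$.
\end{proof}

\section{Examples}

The examples are not needed for the proof. The first checks \eqref{eqn:K} against the motivic computation.

\begin{example}[The affine line]
Let $Z=\bA^1$, $D=\{0\}$, and $r_1=r$, so that $W=\bG_m\times\Mat_r$. If $m=1$, then $\GL_r$ acts transitively on the first factor with stabilizer $\SL_r$, and $\cX=[\Mat_r/\SL_r]$. The coefficient in \eqref{eqn:K} is $1-r$, in agreement with \cite[Example 7.2 and Proposition 8.4]{SU}. If instead $r=1$, then $\cX$ is the root stack $[\bA^1/\mu_m]$, and the coefficient $m-1$ is that of the Riemann--Hurwitz formula.
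\end{example}

\begin{example}[Cones over Fano hypersurfaces]
Let $Y\subset\bA^N$ be the cone over a smooth projective hypersurface of degree $c$, with $2\leq c<N$. The blow-up $Z$ of the vertex is the total space of $\cO(-1)$, and its exceptional divisor has discrepancy $N-c-1$. Take $m=1$ and $r_1=r=N-c$. The vector $u$ in \eqref{eqn:W} is a point of $Y\setminus0$, and $z$ is determined by $(u,A)$. The crepant resolution is therefore
\[
[((Y\setminus0)\times\Mat_r)/\GL_r]\to Y,\qquad(u,A)\mapsto\det(A)\,u.
\]
\end{example}

\section{Resolving log-terminal singularities:~proof of Theorem \ref{thm:main}}

We use Hironaka's theorem \cite{Hironaka} in the following form \cite[Theorem 3.36]{Kollar}. For every variety $Y$ there is a proper birational morphism $p\colon Z\to Y$ from a smooth variety such that $p$ is an isomorphism over $Y^{\sm}$ and $p^{-1}(Y\setminus Y^{\sm})$ is the support of a simple normal crossing divisor $D=D_1+\dots+D_n$.

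\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose such a resolution $p$, and choose $m>0$ with $mK_Y$ Cartier. The divisor $mK_{Z/Y}$ is supported on $D$. Its coefficients are integers, and they are greater than $-m$ because $Y$ is log-terminal. So
\[
mK_{Z/Y}=\sum_{i=1}^n(r_i-m)D_i
\]
for positive integers $r_i$. Apply Theorem \ref{thm:snc} to these data and put $\pi=p\circ\phi$.

By part (a), $\cX$ is smooth, irreducible, and of finite type, with affine diagonal, and $\pi$ is a good moduli space map followed by a proper map. Since $U=p^{-1}(Y^{\sm})$, the map $\pi$ is an isomorphism over $Y^{\sm}$, and in particular it is strongly birational. The identification
\[
\omega_\cX^{\otimes m}\otimes\pi^*\omega_{Y,m}^\vee
=(\omega_\cX\otimes\phi^*\omega_Z^\vee)^{\otimes m}\otimes\phi^*(\omega_Z^{\otimes m}\otimes p^*\omega_{Y,m}^\vee)
\]
respects the canonical trivializations over $Y^{\sm}$. Taking divisors and using part (b), we find
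\[
mK_{\cX/Y}=\sum_{i=1}^n(m-r_i)\,\phi^*D_i+\sum_{i=1}^n(r_i-m)\,\phi^*D_i=0.\qedhere
\]
\end{proof}

\begin{remark}
The rank $r_i$ is $m$ times the log discrepancy of $D_i$, so log-terminality says exactly that all the matrices have positive size. If $r_i=0$ were allowed, then $\delta_i=1$ and the image of $q$ would miss $D_i$, so $\phi$ would not be a good moduli space map.
\end{remark}

\begin{remark}
To compare with \cite{SU}, regard $u_i$ as an isomorphism of line bundles with section $(\cO,\delta_i^m)\simeq(L_i,s_i)$. Then \eqref{eqn:W} says that
\[
\cX=Z\times_{[\bA^1/\bG_m]^n}\prod_{i=1}^n[\Mat_{r_i}/\GL_{r_i}],
\]
where each factor maps to $[\bA^1/\bG_m]$ by $\det^m$. This is the fiber product in the proof of \cite[Theorem 8.6]{SU}, with all root indices equal to $m$. In the April 2023 version the ranks there are printed as $r_i+1$. Both \eqref{eqn:K} and \cite[Proposition 8.5]{SU} show that $r_i$ is intended.
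\end{remark}

\end{document}
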